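\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the regularity of affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine processes, regularity, Feller property, Dynkin's formula,
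occupation measure. MSC 2020: 60J25, 60J35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keller-Ressel, Schachermayer and
Teichmann that a stochastically continuous affine process on
$\Rplus^m\times\RR^n$ is regular. If the process is started from its own
occupation measure up to the exit from a small ball, then by Dynkin's formula
its Fourier--Laplace transform is differentiable in time. The inverse function
theorem recovers the coefficients $\Phi$ and $\psi$ from finitely many such
transforms. Killing is allowed, no moments are assumed, and only textbook
results are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=\Rplus^m\times\RR^n$ and $d=m+n$. The \emph{affine} processes on $D$ are
the time-homogeneous Markov processes whose characteristic functions have the
form
\begin{equation}\label{Eq:intro}
\EE^x\left[e^{\scal{X_t}{u}}\right]=\Phi(t,u)\,e^{\scal{x}{\psi(t,u)}},
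\qquad x\in D,\ t\ge0,\ u\in i\RR^d.
\end{equation}
Among them are L\'evy processes, processes of Ornstein--Uhlenbeck type, and the
branching processes with immigration of \citet{KW}. They were classified by
\citet{DFS} under the hypothesis of \emph{regularity}, which asks that $\Phi$
and $\psi$ have time derivatives depending continuously on $u$. This hypothesis
turns the Chapman--Kolmogorov equation into a system of ordinary differential
equations for $\Phi$ and $\psi$.

Regularity is in fact a consequence of stochastic continuity. This was shown by
\citet{KW} for $D=\Rplus$, by \citet{DL} under moment conditions, and by
\citet*{KST11} in general. We know of three approaches to the general result.
The original one first derives the Feller property from two structural
properties of $\psi$. It then treats `semi-homogeneous' processes, with separate
arguments for interior and boundary values of $u$. The general case is reduced
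to this one by a pathwise transformation, together with the existence theorem
and the Feynman--Kac formula of \citet{DFS}. The other two approaches work on
general state spaces. \citet{KST13} assume c\`adl\`ag paths, bound the
difference quotients of $\Phi$ and $\psi$ by an indirect argument with
discrete-time exponential martingales, and then pass from this bound to
differentiability. \citet{CT} construct a c\`adl\`ag version, show by the theory
of Markovian semimartingales that it has absolutely continuous characteristics,
and deduce regularity from these.

The proof given here starts from the following observation. Integrating
\eqref{Eq:intro} against an initial law $\mu$ gives
\begin{equation}\label{Eq:idea}
\EE^\mu\left[e^{\scal{X_t}{u}}\right]
=\Phi(t,u)\int_D e^{\scal{\xi}{\psi(t,u)}}\,\mu(d\xi).
\end{equation}
Take for $\mu$ the normalized occupation measure of $X$ up to its exit from a
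small ball. By Dynkin's formula the left side is continuously differentiable in
$t$. As $\mu$ has compact support, the right side is an entire function of the
pair $(\Phi,\psi)$. With $d+1$ balls we obtain $d+1$ equations, and the inverse
function theorem solves them for $\Phi$ and $\psi$. Existence and continuity of
the derivatives thus come in a single step, for interior and boundary values of
$u$ alike. There is no need to estimate difference quotients, and no use is made
of infinite divisibility, semimartingale characteristics or the classification
of regular affine processes.

Several ingredients are borrowed. Averaging over time and then inverting is the
classical way to prove differentiability of transformation groups; see
\citet{MZ}. It was applied to the semi-flow $\psi$ by \citet{DL} and
\citet{KST11}. We follow the latter paper also in obtaining c\`adl\`ag paths
from the Feller property, for which we give a different and shorter argument.
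Stopping at the exit from a small ball and the use of $d+1$ affinely independent
starting points occur in \citet{KST13}. The martingales in
Lemma~\ref{Lem:occupation} are standard, and were brought to bear on this
problem by \citet{CT}. What we add is the use of occupation measures as initial
laws in \eqref{Eq:idea}, which makes the inversion possible without moments.

Section~\ref{Sec:affine} contains the definitions and the elementary facts
needed to state the theorem. The Feller property is proved in
Section~\ref{Sec:Feller}, the initial laws are constructed in
Section~\ref{Sec:occupation}, and the theorem follows in Section~\ref{Sec:main}.

\section{Affine processes and their transforms}\label{Sec:affine}

Let $(X_t,\PP^x)_{t\ge0,\,x\in D}$ be a time-homogeneous Markov process on $D$,
possibly killed. We write $p_t^x(A)=\PP^x(X_t\in A)$ for its transition
function. Thus $p_t^x$ is a measure on $D$ of mass at most one,
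$p_0^x=\delta_x$, and the operators $P_tf(x)=\int_D f\,dp_t^x$ form a semigroup.
Functions on $D$ are given the value $0$ at the cemetery. The pairing
$\scal{x}{u}=\sum_j x_ju_j$ is bilinear, $e_1,\dots,e_d$ is the standard basis
of $\RR^d$, and $f_u(x)=e^{\scal{x}{u}}$. The function $f_u$ is bounded on $D$
exactly when $u$ belongs to
\[
\cU=\set{u\in\CC^d:\ \Re u_j\le0\text{ for }j\le m,\quad
\Re u_j=0\text{ for }j>m},
\]
and in that case $|f_u|\le1$.

\begin{defn}
The process $X$ is \emph{affine} if for every $t\ge0$ and $u\in i\RR^d$ there
are $\Phi(t,u)\in\CC$ and $\psi(t,u)\in\CC^d$ with
\begin{equation}\label{Eq:affine}
P_tf_u(x)=\Phi(t,u)\,e^{\scal{x}{\psi(t,u)}}\qquad\text{for all }x\in D.
\end{equation}
\end{defn}

\begin{ass}\label{Ass}
From now on $X$ is affine and \emph{stochastically continuous}: for each
$x\in D$ the map $t\mapsto p_t^x$ is weakly continuous.
\end{ass}

Weak convergence refers to test functions in $C_b(D)$, so the continuity
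assumption holds whenever $X$ is continuous in probability. We recall that
finite measures on $\RR^d$ converge weakly to a finite measure if and only if
their Fourier transforms converge pointwise to its Fourier transform, and that
the transforms then converge locally uniformly (L\'evy). Moreover, weakly
convergent sequences are tight, and tight sequences of bounded mass have weakly
convergent subsequences (Prokhorov).

The definition of regularity involves the extension of $\Phi$ and $\psi$ to
\[
\cQ=\set{(t,u)\in\Rplus\times\cU:\ P_tf_u(0)\ne0}.
\]
This extension goes back to \citet[Lemma~3.1]{DFS} and
\citet[Section~2]{KST11}. We include a proof.

\begin{lem}\label{Lem:basic}
The following statements hold.
\begin{enumerate}[(i)]
\item For each $t\ge0$ the map $x\mapsto p_t^x$ is weakly continuous, and
\begin{equation}\label{Eq:convolution}
p_t^x*p_t^z=p_t^{x+z}*p_t^0\qquad\text{for all }x,z\in D.
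\end{equation}
\item For each $x\in D$ the map $(t,u)\mapsto P_tf_u(x)$ is continuous on
$\Rplus\times\cU$. In particular $\cQ$ is a relatively open neighborhood of
$\set{0}\times\cU$.
\item For $(t,u)\in\cQ$ there is a unique pair $\Phi(t,u),\psi(t,u)$ satisfying
\eqref{Eq:affine}. These functions are continuous on $\cQ$, with
$0<|\Phi|\le1$, $\psi(t,u)\in\cU$, $\Phi(0,u)=1$ and $\psi(0,u)=u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{Eq:affine}, the Fourier transform of $p_t^x$ is continuous in $x$,
and the two sides of \eqref{Eq:convolution} have the same Fourier transform.

(ii) If $(t_k,u_k)\to(t,u)$, the measures $p_{t_k}^x$ are tight and converge
weakly to $p_t^x$, while $f_{u_k}\to f_u$ locally uniformly and $|f_{u_k}|\le1$.
Hence the integrals converge.

(iii) We have to take $\Phi(t,u)=P_tf_u(0)$. Put
$\chi_{t,u}=P_tf_u/\Phi(t,u)$. By (i) this is a continuous function on $D$ with
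$\chi_{t,u}(0)=1$ and $\chi_{t,u}(x+z)=\chi_{t,u}(x)\chi_{t,u}(z)$. Solving
Cauchy's equation along each coordinate axis gives $\chi_{t,u}=f_{\psi(t,u)}$
for a unique $\psi(t,u)\in\CC^d$, which lies in $\cU$ because $\chi_{t,u}$ is
bounded. For $r>0$ we have
\[
\psi_j(t,u)\int_0^r\chi_{t,u}(se_j)\,ds=\chi_{t,u}(re_j)-1 .
\]
The integral and the right side are continuous on $\cQ$, by (ii) and dominated
convergence. At any given point of $\cQ$ the integral is non-zero for small $r$,
so $\psi_j$ is continuous at that point. The values at $t=0$ follow from
$P_0f_u=f_u$.
\end{proof}

\begin{defn}\label{Def:regular}
The process $X$ is \emph{regular} if the right derivatives
$F(u)=\partial_t\Phi(0,u)$ and $R(u)=\partial_t\psi(0,u)$ exist for all
$u\in\cU$, and $F$ and $R$ are continuous on $\cU$.
\end{defn}

\section{The transition semigroup is Feller}\label{Sec:Feller}

In order to stop the process we need right-continuous paths, and these will come
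from the Feller property. The non-negative coordinates are controlled by a
single Laplace transform. For the real coordinates we use
\eqref{Eq:convolution} and a familiar tightness argument for the factors of a
convolution; compare \citet[Chapter~III]{Par}.

\begin{prop}\label{Prop:Feller}
For $f\in C_0(D)$ we have $P_tf\in C_0(D)$ for all $t\ge0$, and $P_tf\to f$
pointwise as $t\downarrow0$.
\end{prop}

\begin{proof}
The convergence holds by Assumption~\ref{Ass}. By the semigroup property it
suffices to prove the first claim for all small $t$. Let
$v=-(e_1+\dots+e_m)$. By Lemma~\ref{Lem:basic}, every sufficiently small $t$
satisfies
\begin{enumerate}[(a)]
\item $(t,v)\in\cQ$, and $\Re\psi_j(t,v)\le-\frac12$ for $j\le m$;
\item $(t,iy)\in\cQ$ for all $y\in\RR^d$ with $|y|\le1$;
\item the vectors $\psi(t,ie_j)-\psi(t,0)$, $j=1,\dots,d$, form a basis of
$\CC^d$.
\end{enumerate}
Fix such a $t$. Since $P_tf$ is continuous by Lemma~\ref{Lem:basic}(i), we only
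have to show that $p_t^x(K)\to0$ as $|x|\to\infty$, for each compact
$K\subset D$. Suppose instead that $|x_k|\to\infty$ and
$p_t^{x_k}(K)\ge\varepsilon>0$. Write $x_k=a_k+b_k$ with
$a_k\in\Rplus^m\times\set{0}$ and $b_k\in\set{0}\times\RR^n$. From (a) and
$\psi(t,v)\in\cU$ we get
\[
0<\varepsilon\min_K f_v\le P_tf_v(x_k)\le e^{-|a_k|/2}.
\]
So $(a_k)$ is bounded, and we may assume that it converges.

Since $-b_k\in D$, we have $p_t^{x_k}*p_t^{-b_k}=p_t^{a_k}*p_t^0$. It follows
that for every compact $L\subset D$
\[
\varepsilon\,p_t^{-b_k}\big(D\setminus(L-K)\big)
\le\big(p_t^{a_k}*p_t^0\big)(D\setminus L),
\]
where $L-K$ is the compact set of differences. The measures on the right
converge weakly and hence are tight. Therefore $(p_t^{-b_k})$ is tight, and we
may assume that it converges weakly too. For $|y|\le1$ the Fourier transform of
$p_t^{-b_k}$ is
\[
\Phi(t,iy)\,e^{-i\theta_k(y)},\qquad\text{where}\quad
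i\theta_k(y)=\scal{b_k}{\psi(t,iy)}.
\]
Here $\theta_k$ is continuous, and it is real because $\psi(t,iy)\in\cU$. By
(b), $\Phi(t,iy)$ is bounded away from zero on the unit ball, so the functions
$e^{-i\theta_k}$ converge uniformly there. Choose $l$ such that
$|e^{-i\theta_k}-e^{-i\theta_l}|<2$ on the ball for all $k\ge l$. Then the
continuous function $\theta_k-\theta_l$ omits the odd multiples of $\pi$, so its
oscillation on the ball is at most $2\pi$. Consequently
\[
\scal{b_k}{\psi(t,ie_j)-\psi(t,0)}=i\big(\theta_k(e_j)-\theta_k(0)\big)
\]
is bounded in $k$ for each $j$. By (c) the sequence $(b_k)$ is bounded, which
contradicts $|x_k|\to\infty$.
\end{proof}

A sub-Markov semigroup with the two properties in
Proposition~\ref{Prop:Feller} is realized by a Markov process with c\`adl\`ag
paths in the one-point compactification of $D$, which remains at the added point
(the cemetery) once it is there; see \citet[Chapter~19, in particular
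Theorem~19.15]{Kal}. As $\Phi$ and $\psi$ depend only on the semigroup, we take
$X$ to be this realization.

\section{Occupation measures evolve differentiably}\label{Sec:occupation}

We now approximate a point mass by compactly supported initial laws under which
expectations are differentiable in time. The construction is the one behind the
characteristic operator of \citet[Chapter~V]{Dyn}.

\begin{lem}\label{Lem:occupation}
Let $x\in D$, $r>0$ and $B=\set{\xi\in D:|\xi-x|\le r}$. There are a probability
measure $\mu$ on $B$ and a finite signed measure $\sigma$ on $D$ such that
\begin{equation}\label{Eq:occupation}
\int P_tf\,d\mu=\int f\,d\mu+\int_0^t\left(\int P_sf\,d\sigma\right)ds
\end{equation}
for all $t\ge0$ and all bounded continuous $f:D\to\CC$.
\end{lem}

\begin{proof}
Let $\tau=1\wedge\inf\set{s\ge0:X_s\notin B}$. Since $B$ is compact and the
paths are right-continuous, $\tau$ is a stopping time of $(\mathcal F_{s+})$,
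where $(\mathcal F_s)$ is the natural filtration. Since $B$ is a neighborhood of
$x$, we have $\tau>0$ almost surely under $\PP^x$. For Borel sets $A\subset D$
define
\[
\mu(A)=\frac{1}{\EE^x[\tau]}\,
\EE^x\left[\int_0^\tau\mathbf 1_A(X_s)\,ds\right],
\qquad
\sigma(A)=\frac{\PP^x(X_\tau\in A)-\delta_x(A)}{\EE^x[\tau]}.
\]
Then $\mu$ is a probability measure on $B$, because $X_s\in B$ for $s<\tau$.

Fix $t$ and $f$, and put $g=\int_0^tP_sf\,ds$ and $h=P_tf-f$. Both functions are
bounded, and continuous by Lemma~\ref{Lem:basic}(i). For $q\ge0$ the semigroup
property gives
\[
P_qg-g=\int_t^{t+q}P_sf\,ds-\int_0^qP_sf\,ds=\int_0^qP_sh\,ds .
\]
By the Markov property, $M_q=g(X_q)-\int_0^qh(X_s)\,ds$ is therefore a
martingale. It is right-continuous and bounded on bounded time intervals, so it
is also a martingale for $(\mathcal F_{q+})$. Optional stopping yields Dynkin's
formula
\[
\EE^x\left[\int_0^\tau h(X_s)\,ds\right]=\EE^x[g(X_\tau)]-g(x).
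\]
Dividing by $\EE^x[\tau]$ we obtain $\int h\,d\mu=\int g\,d\sigma$, which is
\eqref{Eq:occupation} by Fubini's theorem.
\end{proof}

\section{Regularity is automatic}\label{Sec:main}

\begin{thm}\label{Thm:main}
Let $X$ be a stochastically continuous affine process on
$\Rplus^m\times\RR^n$. Then $\partial_t\Phi$ and $\partial_t\psi$ exist on $\cQ$
(as right derivatives at $t=0$) and are jointly continuous in $(t,u)$. In
particular, $X$ is regular.
\end{thm}

\begin{proof}
Fix $(t_0,u_0)\in\cQ$, and put $c_0=\Phi(t_0,u_0)\ne0$ and $w_0=\psi(t_0,u_0)$.
Set $e_0=0$. For $r>0$ and $j=0,\dots,d$, let $\mu_j$ and $\sigma_j$ be the
measures of Lemma~\ref{Lem:occupation} for the center $e_j$ and the radius $r$.
Define $H:\CC\times\CC^d\to\CC^{d+1}$ by
\[
H_j(c,w)=c\int e^{\scal{\xi}{w}}\,\mu_j(d\xi),\qquad j=0,\dots,d.
\]
The measures $\mu_j$ have compact support, so $H$ is holomorphic. The $j$-th row
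of its Jacobian matrix at $(c_0,w_0)$ is
\[
\int(1,c_0\xi)\,e^{\scal{\xi}{w_0}}\,\mu_j(d\xi),
\]
which tends to $(1,c_0e_j)\,e^{\scal{e_j}{w_0}}$ as $r\downarrow0$. These $d+1$
limits are linearly independent. We can therefore fix $r$ so small that the
Jacobian is invertible. By the inverse function theorem, $H$ then maps an open
neighborhood $V$ of $(c_0,w_0)$ diffeomorphically onto an open subset of
$\CC^{d+1}$.

For $(t,u)\in\cQ$ let $G(t,u)=H(\Phi(t,u),\psi(t,u))$. By \eqref{Eq:affine} and
\eqref{Eq:occupation},
\[
G_j(t,u)=\int P_tf_u\,d\mu_j
=\int f_u\,d\mu_j+\int_0^t\left(\int P_sf_u\,d\sigma_j\right)ds .
\]
The inner integral is continuous in $(s,u)\in\Rplus\times\cU$, by
Lemma~\ref{Lem:basic}(ii) and dominated convergence. Hence $\partial_tG$ exists
and is continuous on $\cQ$. Since $\Phi$ and $\psi$ are continuous, the pair
$(\Phi,\psi)$ takes values in $V$ on a neighborhood of $(t_0,u_0)$ in $\cQ$, and
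there
\[
(\Phi,\psi)=(H|_V)^{-1}\circ G .
\]
By the chain rule, $\partial_t\Phi$ and $\partial_t\psi$ exist and are
continuous on this neighborhood. Regularity follows because
$\set{0}\times\cU\subset\cQ$.
\end{proof}

\begin{rem}
The stopping time does the work of a moment condition. With a deterministic
$\tau$, identity \eqref{Eq:occupation} would still hold, but $H$ would be a time
average of Fourier--Laplace transforms of $X$, which need not be differentiable
in $w$. With the exit time, the large jumps of $X$ are recorded in $\sigma$
rather than in $\mu$, and $\sigma$ is only ever integrated against bounded
functions.
\end{rem}

\begin{rem}
The shape of $D$ matters only in Sections~\ref{Sec:affine} and
\ref{Sec:Feller}. In the proof of Theorem~\ref{Thm:main} any $d+1$ affinely
independent states can replace $e_0,\dots,e_d$. Moreover,
Lemma~\ref{Lem:occupation} is needed only for $f=f_u$, and in that case the
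continuity of $P_sf$ is visible from \eqref{Eq:affine}. On a general state
space, however, the existence of right-continuous paths is a separate problem.
It was solved by \citet{CT}, and Section~\ref{Sec:Feller} does not replace their
argument.
\end{rem}

\begin{rem}
For $(t,u)\in\cQ$ and small $s\ge0$, the identity
$P_{t+s}f_u=\Phi(t,u)P_sf_{\psi(t,u)}$ and the uniqueness in
Lemma~\ref{Lem:basic}(iii) give
$\Phi(t+s,u)=\Phi(t,u)\Phi(s,\psi(t,u))$ and $\psi(t+s,u)=\psi(s,\psi(t,u))$.
Differentiating at $s=0$, we arrive at the generalized Riccati equations
\[
\partial_t\Phi(t,u)=\Phi(t,u)\,F(\psi(t,u)),\qquad
\partial_t\psi(t,u)=R(\psi(t,u)),
\]
on which the classification of \citet{DFS} is built.
\end{rem}

\begin{thebibliography}{10}

\bibitem[Cuchiero and Teichmann(2013)]{CT}
C.~Cuchiero and J.~Teichmann.
Path properties and regularity of affine processes on general state spaces.
In \emph{S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math.~2078,
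201--244. Springer, 2013. arXiv:1107.1607.

\bibitem[Dawson and Li(2006)]{DL}
D.~A. Dawson and Z.~Li.
Skew convolution semigroups and affine Markov processes.
\emph{Ann. Probab.}, 34:1103--1142, 2006.

\bibitem[Duffie et~al.(2003)Duffie, Filipovi\'c, and Schachermayer]{DFS}
D.~Duffie, D.~Filipovi\'c, and W.~Schachermayer.
Affine processes and applications in finance.
\emph{Ann. Appl. Probab.}, 13:984--1053, 2003.

\bibitem[Dynkin(1965)]{Dyn}
E.~B. Dynkin.
\emph{Markov Processes}, Vol.~I. Springer, 1965.

\bibitem[Kallenberg(2002)]{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem[Kawazu and Watanabe(1971)]{KW}
K.~Kawazu and S.~Watanabe.
Branching processes with immigration and related limit theorems.
\emph{Theory Probab. Appl.}, 16:36--54, 1971.

\bibitem[Keller-Ressel et~al.(2011)Keller-Ressel, Schachermayer, and
Teichmann]{KST11}
M.~Keller-Ressel, W.~Schachermayer, and J.~Teichmann.
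Affine processes are regular.
\emph{Probab. Theory Related Fields}, 151:591--611, 2011. arXiv:0906.3392.

\bibitem[Keller-Ressel et~al.(2013)Keller-Ressel, Schachermayer, and
Teichmann]{KST13}
M.~Keller-Ressel, W.~Schachermayer, and J.~Teichmann.
Regularity of affine processes on general state spaces.
\emph{Electron. J. Probab.}, 18(43):1--17, 2013. arXiv:1105.0632.

\bibitem[Montgomery and Zippin(1955)]{MZ}
D.~Montgomery and L.~Zippin.
\emph{Topological Transformation Groups}. Interscience, 1955.

\bibitem[Parthasarathy(1967)]{Par}
K.~R. Parthasarathy.
\emph{Probability Measures on Metric Spaces}. Academic Press, 1967.

\end{thebibliography}

\end{document}
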